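\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathsf T}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Robust cycling and convergence for sex-linked selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the classical difference equations for constant viability selection at an X-linked locus with $n$ alleles. Their equilibria are those of an autosomal selection model, for which all orbits converge, and for $n=2$ the sex-linked orbits converge as well. We show that convergence fails in general. For every $n\ge6$ there is an open set of positive viabilities for which allele frequencies oscillate forever from an open set of initial conditions. The proof uses long-term growth rates of rare alleles with respect to invariant measures. In the opposite direction, if female viabilities differ by a factor less than $e/2$, we construct a Lyapunov function and prove that every orbit converges, for any number of alleles and arbitrary positive male viabilities.
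\end{abstract}

\maketitle

\section{Introduction}

One of the oldest problems in population genetics is to decide when constant selection brings a population to equilibrium. For an autosomal locus with the same viabilities in both sexes the answer is complete. If $x_i$ is the frequency of allele $i$ and $W_{ij}=W_{ji}$ is the viability of genotype $ij$, the frequencies in the next generation are
\begin{equation}\label{eq:auto}
x_i'=\frac{x_i(Wx)_i}{x\cdot Wx},\qquad i=1,\dots,n.
\end{equation}
The mean fitness $x\cdot Wx$ increases along orbits \citep{kingman}, and every orbit converges \citep{losert}. Cycles become possible when selection is combined with recombination \citep{hastings,akin}, mutation \citep{hofbauer85}, or meiotic drive and its suppression \citep{hall}. Recently, \citet{weissman} found cycles and chaos for constant selection on multilocus haplotypes.

For a locus on the X chromosome, males carry a single allele, which they receive from their mothers. Let $x_i$ and $y_i$ be the frequencies of allele $i$ in eggs and in X-bearing sperm, $W_{ij}$ the female viabilities, and $v_i$ the male viabilities. Then \eqref{eq:auto} is replaced by
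\begin{equation}\label{eq:X}
x_i'=\frac{x_i(Wy)_i+y_i(Wx)_i}{2\,x\cdot Wy},\qquad
y_i'=\frac{v_ix_i}{v\cdot x}.
\end{equation}
This model goes back to \citet{haldane}. It also describes any locus of a haplodiploid species \citep{avery}. For two alleles, the equilibria and their stability were determined by \citet{bennett} and \citet{mandel}, and convergence was established by the work of \citet{cannings67} and \citet{palm}. Equilibria with several alleles were studied by \citet{cannings68}. For every $n$, the equilibrium egg frequencies are exactly the equilibria of \eqref{eq:auto} for the symmetric matrix
\begin{equation}\label{eq:M}
M_{ij}=\tfrac12 W_{ij}(v_i+v_j).
\end{equation}
This correspondence makes it natural to expect that all orbits of \eqref{eq:X} converge. To our knowledge, this has been neither proved nor disproved for multiple alleles.

In this paper we disprove it. With six or more alleles and no lethal genotypes, \eqref{eq:X} can sustain large oscillations, and these survive small changes of the viabilities and of the initial condition. The usual way of finding cycles is not available here, since polymorphic equilibria of \eqref{eq:X} undergo neither Neimark--Sacker nor period-doubling bifurcations. In our example, two alleles are common in the sperm in alternate generations. They impose alternating selection on four other alleles and drive them around a slow cycle. Averaged over this cycle, each of the two alleles is selected against in the generations in which it is rare, so the alternation is maintained. We verify this using long-term growth rates with respect to invariant measures. This tool comes from permanence theory; see \citet{schreiber} for flows and \citet{roth} for non-invertible maps.

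We also prove that oscillations require substantial selection in females. If $\max W_{ij}/\min W_{ij}<e/2$, then every orbit converges, however many alleles there are and however strong selection is in males.

Section 2 sets up the model. The theorems are stated in Section 3 and proved in Section 4. Section 5 gives applications to protected polymorphisms, sexually antagonistic selection, and weak mutation.

\section{Model and assumptions}

Let $\Delta=\{x\in\R^n: x_i\ge0,\ \sum_ix_i=1\}$. We call the viabilities $(W,v)$ \emph{admissible} if they satisfy the following assumptions.
\begin{enumerate}
\item[\textbf{H1:}] $W_{ij}=W_{ji}$ for all $i,j$, i.e.\ viability does not depend on the parental origin of an allele.
\item[\textbf{H2:}] $W_{ij}>0$ and $v_i>0$ for all $i,j$, i.e.\ no genotype is lethal.
\end{enumerate}

It is convenient to record the allele frequencies $z\in\Delta$ in males before selection, so that $y_i=v_iz_i/(v\cdot z)$. Put $C_{ij}=W_{ij}v_j$. Then \eqref{eq:X} is conjugate to the map $\Phi_C(x,z)=(x',z')$ of $\Delta\times\Delta$ given by
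\begin{equation}\label{eq:Phi}
x_i'=\frac{x_i(Cz)_i+z_i(C^\tr x)_i}{2\,x\cdot Cz},\qquad z'=x.
\end{equation}
Orbits are written $(x_t,z_t)$, so $z_t=x_{t-1}$ for $t\ge1$. A prime always denotes the value one generation later. Formula \eqref{eq:Phi} makes sense for any non-negative matrix $C$ at states where $x\cdot Cz>0$.

The frequency of adult females with maternal allele $i$ and paternal allele $j$, and the two marginal distributions, are
\begin{equation}\label{eq:P}
P_{ij}=\frac{C_{ij}x_iz_j}{x\cdot Cz},\qquad a_i=\sum_jP_{ij},\qquad b_j=\sum_iP_{ij}.
\end{equation}
Thus $2x'=a+b$. Since $M=(C+C^\tr)/2$, the equilibria of \eqref{eq:Phi} are the states $(x,x)$ with $(Mx)_i=x\cdot Mx$ whenever $x_i>0$.

\begin{definition}
An equilibrium $(x,x)$ is \emph{saturated} if $(Mx)_i\le x\cdot Mx$ for all $i$. A non-empty compact set is a \emph{trapping region} if it is mapped into its own interior.
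\end{definition}

Interiors are relative to $\Delta\times\Delta$ unless stated otherwise.

\section{Results}

\subsection{Sustained oscillations}

Our main theorem answers the convergence question in the negative.

\begin{theorem}\label{thm:cycle}
Let $n\ge6$. There are a non-empty open set $\mathcal O$ of admissible viabilities and a set $B\subset\Delta\times\Delta$ such that, for every $(W,v)\in\mathcal O$, the set $B$ is a trapping region for \eqref{eq:Phi} and every orbit in $B$ satisfies
\begin{enumerate}
\item[(i)] $\limsup_{t\to\infty}x_{t,1}-\liminf_{t\to\infty}x_{t,1}>3/10$, and
\item[(ii)] $\liminf_{t\to\infty}x_{t,i}>0$ for $i=1,\dots,6$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For $(W,v)\in\mathcal O$, no continuous function on $\Delta\times\Delta$ increases strictly under \eqref{eq:Phi} at every non-equilibrium state.
\end{corollary}

\begin{proof}
By (i), $B$ contains no equilibrium. Such a function could therefore not attain its maximum over the compact, forward invariant set $B$.
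\end{proof}

\begin{remark}
Our example has very large viability ratios and slow oscillations. We do not claim that its attractor is a single periodic orbit or invariant curve. We also do not know whether three, four or five alleles can oscillate.
\end{remark}

The next proposition shows that the oscillations cannot be obtained by a local bifurcation from a polymorphic equilibrium, nor from the alternation of generations alone.

\begin{proposition}
Let $(W,v)$ be admissible.
\begin{enumerate}
\item[(i)] There is no orbit of least period two.
\item[(ii)] At an equilibrium with all alleles present, the derivative of $\Phi_C$ has no eigenvalue of modulus one other than $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that $\Phi_C$ exchanges $(x,z)$ and $(z,x)$. The support of $x'$ is the union of the supports of $x$ and $z$, so these supports agree. On them put $r_i=x_i/z_i$. Let $E$ denote expectation with respect to $P$. Then $P'_{ij}=P_{ij}(r_j/r_i)/E[r_j/r_i]$. Testing $a+b=2z$ against $r$, and $a'+b'=2x$ against $1/r$, gives
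\[
E[r_i+r_j]=2,\qquad E[r_j/r_i^2+1/r_i]=2E[r_j/r_i].
\]
The sum of these identities is $E[r_j(1-1/r_i)^2+(r_i-1)^2/r_i]=0$. Hence $x=z$.

(ii) Let $\zeta=e^{\mathrm i\theta}$, with $0<\theta<2\pi$, be an eigenvalue. Its eigenvector has components $x_i\phi_i$ and $x_i\phi_i/\zeta$, where $\sum_ix_i\phi_i=0$. Put
\[
\alpha=\sum_ia_i|\phi_i|^2,\qquad \beta=\sum_ib_i|\phi_i|^2,\qquad c=\sum_{i,j}P_{ij}\overline{\phi_i}\phi_j,
\]
and normalize so that $\alpha+\beta=1$. Pairing the linearization of \eqref{eq:Phi} with $2\overline\phi$ gives $\zeta=\alpha+\overline c+(\beta+c)/\zeta$, that is,
\[
e^{3\mathrm i\theta/2}-\alpha e^{\mathrm i\theta/2}-\beta e^{-\mathrm i\theta/2}
=2\operatorname{Re}(ce^{-\mathrm i\theta/2}).
\]
The imaginary part yields $\cos\theta=-\beta$. The real part then yields
\[
\tfrac12(1-\beta^2)(1+\beta)=\sin^2\theta\,\sin^2(\theta/2)\le|c|^2\le\alpha\beta .
\]
As $\alpha=1-\beta>0$, this means $(1+\beta)^2\le2\beta$, which is impossible.
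\end{proof}

\subsection{A Lyapunov function and convergence}

For states in which $x$ and $z$ have the same support, define
\begin{equation}\label{eq:V}
V(x,z)=\log(x\cdot Cz)+\sum_jb_j\log\frac{x_j}{z_j},
\end{equation}
where the sum is over this support. Every orbit consists of such states from time $t=2$ on.

\begin{theorem}\label{thm:conv}
Let $(W,v)$ be admissible and suppose that
\begin{equation}\label{eq:R}
R:=\frac{\max_{i,j}W_{ij}}{\min_{i,j}W_{ij}}<\frac e2 .
\end{equation}
Then $V'\ge V$, with strict inequality unless $x'=x$, and every orbit converges to an equilibrium. If every allele is initially present in at least one sex, the limit is saturated.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We first take $n=6$ and study a limit of admissible models. The alleles are the pairs $(k,\sigma)$, with \emph{class} $k\in\{1,2,3\}$ and sign $\sigma=\pm1$. Allele $1$ of Theorem~\ref{thm:cycle} is $(1,+)$. Fix $(\pi_1,\pi_2,\pi_3)=(10,12,4)$ and
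\begin{equation}\label{eq:const}
\rho=10^{-4},\quad d=\tfrac{527}{6}\rho,\quad
\kappa_0=-\tfrac{14}{3}\rho,\quad
\kappa_1=10\rho-\tfrac{261}{620},\quad
\kappa_2=-\tfrac{21}{2}\rho .
\end{equation}
Note that $0<d<1/100$ and $|\kappa_1|,|\kappa_2|<1$. For small $\delta>0$ define
\begin{equation}\label{eq:Cdelta}
C^\delta_{(k,\sigma),(l,\tau)}=\frac{E_{kl}(\sigma\tau)}{\pi_k\pi_l},\qquad
E(t)=\begin{pmatrix}
\delta^2(1+\kappa_1t)&9e^{\delta^2\kappa_0t}&e^{\delta t}\\
0&\delta^2(1+\kappa_2t)&3e^{\delta dt}\\
0&0&0
\end{pmatrix},
\end{equation}
and write $\Phi=\Phi_{C^\delta}$.

The matrix $C^\delta$ is a limit of admissible ones. Indeed, let $k(i)$ be the class of allele $i$, and for $\gamma>0$ put
\begin{equation}\label{eq:approx}
v_i=\gamma^{-k(i)},\qquad
W_{ij}=W_{ji}=\frac{C^\delta_{ij}+\gamma}{v_j}\quad\text{if }k(i)\le k(j).
\end{equation}
This is consistent because the diagonal blocks of $C^\delta$ are symmetric. Moreover $W_{ij}v_j\to C^\delta_{ij}$ for all $i,j$ as $\gamma\to0$.

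For $s=\pm1$, let $S_s$ be the set of states with $z_{3,-s}=x_{3,s}=0$ and all other entries positive. Since $x'_{3,\sigma}$ is a multiple of $z_{3,\sigma}$, we have $\Phi(S_s)\subset S_{-s}$. Put $S=S_+\cup S_-$. We regard $s$ and
\[
\eps=s\delta
\]
as locally constant functions on a neighborhood of $S$. Thus $\eps'=-\eps$.

We now introduce coordinates. Put $X_{k\sigma}=x_{k,\sigma}/\pi_k$ and $X_k=X_{k+}+X_{k-}$, and define $Z_{k\sigma}$ and $Z_k$ from $z$ in the same way. Let
\[
u=\log\frac{X_1}{X_2},\qquad w=\log\frac{X_3}{X_2},\qquad
\ell_k=\frac12\log\frac{X_{k+}}{X_{k-}}\quad(k=1,2),
\]
and let $u^-,w^-,\ell_k^-$ be the same functions of $z$. Set
\[
h=\ell+\eps\big(\tfrac1{20},\tfrac d2\big),\qquad
h^-=\ell^--\eps\big(\tfrac1{20},\tfrac d2\big),\qquad j=h-h^-,
\]
so that $(h^-)'=h$. The \emph{slow} and \emph{fast} variables are
\[
q=\big(h_1,\ h_2-\tfrac37j_2\big),\qquad \xi=(u,w,u^-,w^-,j_1,j_2).
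\]
They are defined near $S$, and $(q,\xi)\in\R^8$ are global coordinates on each $S_s$. We always write $p=(\tanh q_1,\tanh q_2)$.

The slow variables will follow the planar system
\begin{equation}\label{eq:ode}
\dot q=Ap,\qquad A=\begin{pmatrix}2&6\\-2&-1\end{pmatrix}.
\end{equation}
This is a replicator equation for two populations with self-interaction, a class in which limit cycles are known to occur \citep{schuster}. We also need the functions
\begin{equation}\label{eq:ubar}
\bar u=\frac{p_1+11dp_2}{31},\qquad \bar w=-\frac{29p_1+40dp_2}{31},\qquad
\Xi_1=(\bar u,\bar w,-\bar u,-\bar w,0,0),
\end{equation}
and
\begin{equation}\label{eq:G}
G=\tfrac3{16}\,\bar u\,(p_1-dp_2)-\tfrac1{80}(1-p_1^2)-\tfrac38d^2(1-p_2^2).
\end{equation}

Theorem~\ref{thm:cycle} rests on one lemma and three propositions.

\begin{lemma}\label{lem:planar}
System \eqref{eq:ode} has an asymptotically stable periodic orbit $\Gamma$ such that $\max_\Gamma p_1-\min_\Gamma p_1\ge\sqrt3$ and the time average of $G$ over $\Gamma$ exceeds $10^{-3}$.
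\end{lemma}

By the converse Lyapunov theorem \citep{wilson}, there is a smooth proper function $H\ge0$ on the basin of $\Gamma$ that vanishes exactly on $\Gamma$ and satisfies $\nabla H\cdot Ap<0$ elsewhere. Fix $N=\{H\le1\}$. In what follows, the constants in $O(\cdot)$ do not depend on $\delta$.

\begin{proposition}\label{prop:face}
There is a smooth map $F:\R^2\to\R^2$ with the following property. For all small $\delta$ there is a non-empty compact set $K\subset S$, mapped by $\Phi$ into its interior relative to $S$, on which $q\in N$ and
\begin{equation}\label{eq:slow}
\xi=\eps\,\Xi_1(q)+O(\delta^2),\qquad
q'=q+\delta^2\rho Ap+\eps^3F(q)+O(\delta^4).
\end{equation}
\end{proposition}

Near $S$, the distance from $S$ is measured by the odds of the rare class 3 alleles,
\[
Q^-=z_{3,-s}/z_{3,s},\qquad Q=x_{3,s}/x_{3,-s}.
\]
By \eqref{eq:Phi} and \eqref{eq:Cdelta} they satisfy exactly
\begin{equation}\label{eq:odds}
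(Q^-)'=Q,\qquad Q'=e^{\psi}Q^-,\qquad
\psi=\log\frac{\sum_\sigma\big(X_{1\sigma}e^{-\eps\sigma}+3X_{2\sigma}e^{-\eps d\sigma}\big)}
{\sum_\sigma\big(X_{1\sigma}e^{\eps\sigma}+3X_{2\sigma}e^{\eps d\sigma}\big)} .
\end{equation}
There are two rare lineages, one for each parity of the generation. For a $\Phi$-invariant probability measure $\mu$ on $K$, their \emph{long-term growth rates} are
\[
r_\pm(\mu)=\int_{S_\pm}\psi\,d\mu .
\]

\begin{proposition}\label{prop:rates}
For all small $\delta$, every $\Phi$-invariant probability measure $\mu$ on $K$ satisfies $r_+(\mu)<0$ and $r_-(\mu)<0$.
\end{proposition}

\begin{proposition}\label{prop:attr}
For all small $\delta$, the compact invariant set $\Lambda=\bigcap_{t\ge0}\Phi^t(K)$ has a neighborhood in $\Delta\times\Delta$ on which $\operatorname{dist}(\Phi^t(\cdot),\Lambda)\to0$ uniformly.
\end{proposition}

We deduce the main theorem from these statements and prove them afterwards.

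\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
If $n>6$, add $n-6$ alleles whose rows and columns in $C^\delta$ are zero, and give them class $3$ in \eqref{eq:approx}. Under $\Phi$ they vanish within two generations, so Proposition~\ref{prop:attr} remains true.

On the neighborhood given by that proposition, the function
\[
\mathcal L(\omega)=\sup_{t\ge0}\,(2-2^{-t})\operatorname{dist}(\Phi^t\omega,\Lambda)
\]
is continuous and vanishes exactly on $\Lambda$. It is at least $\operatorname{dist}(\omega,\Lambda)$, and it decreases strictly under $\Phi$ off $\Lambda$. Hence its small sublevel sets are arbitrarily small neighborhoods of $\Lambda$ that are trapping regions for $\Phi$.

Choose such a set $B$ small enough, and let $\Psi$ be any continuous self-map of $\Delta\times\Delta$ that is close enough to $\Phi$ on $B$. Both choices depend on $\delta$. Then $B$ is a trapping region for $\Psi$. By \eqref{eq:slow} and continuity, every $\Psi$-orbit in $B$ satisfies
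\begin{equation}\label{eq:euler}
q_t\in N,\qquad \xi_t=O(\delta),\qquad q_{t+1}=q_t+\delta^2\rho Ap_t+O(\delta^3).
\end{equation}

Let $\varphi$ be the flow of \eqref{eq:ode}, and fix $T>0$. Gronwall's inequality and \eqref{eq:euler} give
\[
q_{t+k}=\varphi_{k\delta^2\rho}(q_t)+O(\delta)\qquad\text{for all }t\ge0\text{ and }0\le k\delta^2\rho\le T.
\]
The compact set $N$ is attracted uniformly to $\Gamma$. So, given $\chi>0$, we can choose $T$ such that every solution starting in $N$ comes within $\chi$ of every point of $\Gamma$ before time $T$. For small $\delta$, the sequence $q_t$ therefore comes within $2\chi$ of every point of $\Gamma$ infinitely often. Since $\xi=O(\delta)$, we have
\[
x_{1,+}=\tfrac5{26}(1+p_1)+O(\delta).
\]
As $5\sqrt3/26>0.33$, Lemma~\ref{lem:planar} gives (i) once $\chi$ and then $\delta$ are fixed small enough.

Let $\mathcal O$ be the set of admissible $(W,v)$ for which $C$ lies in a sufficiently small open neighborhood of $C^\delta$. This set is open, and it is non-empty by \eqref{eq:approx}. The preceding argument applies to $\Psi=\Phi_C$. Finally,
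\[
x_i'\ge\frac{\min_{k,l}C_{kl}}{2\max_{k,l}C_{kl}}\,(x_i+z_i),
\]
and for each of the six original alleles $x_i+z_i$ is bounded away from zero on $B$. This proves (ii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:planar}}

In the variables $p$, system \eqref{eq:ode} reads $\dot p_k=(1-p_k^2)(Ap)_k$. It extends to the closed square $[-1,1]^2$. The open edges contain no equilibria, so every boundary orbit converges to a corner. The function $\Pi=(1-p_1^2)(1-p_2^2)^3$ vanishes exactly on the boundary and satisfies
\begin{equation}\label{eq:Pi}
\dot\Pi=(6p_2^2-4p_1^2)\,\Pi .
\end{equation}
The factor $6p_2^2-4p_1^2$ equals $2$ at the corners, so its time average along each boundary orbit is positive. The average Lyapunov function theorem \citep{hofbauer81,hutson} says that in this situation all interior orbits eventually remain in one compact subset of the interior.

The origin is the only interior equilibrium. It is an unstable focus, because $A$ has trace $1$ and determinant $10$. By the Poincar\'e--Bendixson theorem, every other interior orbit approaches a periodic orbit surrounding the origin. The return map $\mathcal R$ of the transversal half-line $\{q_2=0,\ q_1>0\}$ is thus everywhere defined, increasing and analytic. We have $\mathcal R(r)>r$ for small $r$, and $\mathcal R(r)<r$ for large $r$ by the previous paragraph. So $\mathcal R(r)-r$ has finitely many zeros, and at one of them it changes from positive to negative. The corresponding periodic orbit $\Gamma$ is asymptotically stable.

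Let $\av{\cdot}$ denote the time average over $\Gamma$, and put $m=\av{p_1^2}$. The derivatives of $q$, $\log\Pi$ and $\log\cosh q_1$ have average zero. This gives, respectively,
\[
\av p=0,\qquad \av{p_2^2}=\tfrac23m,\qquad \av{p_1p_2}=-\tfrac13m .
\]
The divergence of \eqref{eq:ode} is $1-2p_1^2+p_2^2$, with average $1-\frac43m$. Since $\Gamma$ is stable, this average is not positive. Hence $m\ge3/4$. The range of a function has length at least twice its standard deviation, so the range of $p_1$ has length at least $\sqrt3$. Finally, using $0<d<1/100$,
\begin{align*}
\av G&=\tfrac3{496}\,m\big(1-\tfrac{10}3d-\tfrac{22}3d^2\big)-\tfrac1{80}(1-m)-\tfrac38d^2\big(1-\tfrac23m\big)\\
&\ge\tfrac3{496}\cdot\tfrac34\cdot0.96-\tfrac1{320}-0.00004>10^{-3}.
\end{align*}
\qed

\subsection{Proof of Proposition~\ref{prop:face}}

On $S$, up to a common positive factor, \eqref{eq:Phi} reads
\begin{align}
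X_{1\sigma}'&\propto\tfrac1{10}\Big[9X_{1\sigma}\sum_\tau Z_{2\tau}e^{\eps^2\kappa_0\sigma\tau}+X_{1\sigma}Z_3e^{\eps\sigma}+\eps^2Y_{1\sigma}\Big],\label{eq:c1}\\
X_{2\sigma}'&\propto\tfrac1{12}\Big[9Z_{2\sigma}\sum_\tau X_{1\tau}e^{\eps^2\kappa_0\sigma\tau}+3X_{2\sigma}Z_3e^{\eps d\sigma}+\eps^2Y_{2\sigma}\Big],\label{eq:c2}\\
X_3'&\propto\tfrac14\,Z_3\sum_\sigma\big(X_{1\sigma}e^{\eps\sigma}+3X_{2\sigma}e^{\eps d\sigma}\big),\label{eq:c3}
\end{align}
where $Y_{k\sigma}=\sum_\tau(1+\kappa_k\sigma\tau)(X_{k\sigma}Z_{k\tau}+Z_{k\sigma}X_{k\tau})$. So $(q',\xi')$ is a single smooth function of $(q,\xi,\eps)$, and it equals $(q,0)$ when $\xi=0$ and $\eps=0$.

Write $O_k$ for terms of order at least $k$ in $(\xi,\eps)$, uniformly for $q$ in compact sets. Both $\tanh\ell_k$ and $\tanh\ell_k^-$ equal $p_k+O_1$.

\smallskip\noindent\emph{Class totals.}
Sum \eqref{eq:c1} and \eqref{eq:c2} over $\sigma$, and divide all three equations by $X_1Z_2$. Put $I_1=w^-+\eps p_1$ and $I_2=w^--u+\eps dp_2$. Up to a common additive term and errors $O_2$, the logarithms of $X_1',X_2',X_3'$ are
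\[
\tfrac1{10}I_1,\qquad \tfrac14I_2,\qquad \tfrac14I_1+\tfrac34I_2 .
\]
Therefore $(u^-)'=u$, $(w^-)'=w$, and
\begin{equation}\label{eq:uw}
\begin{aligned}
u'&=\tfrac14u-\tfrac3{20}w^-+\eps\big(\tfrac1{10}p_1-\tfrac14dp_2\big)+O_2,\\
w'&=-\tfrac12u+\tfrac34w^-+\eps\big(\tfrac14p_1+\tfrac12dp_2\big)+O_2 .
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Class 1.}
From \eqref{eq:c1},
\[
\ell_1'-\ell_1=\frac12\log\frac{9+e^{w^-+\eps}}{9+e^{w^--\eps}}
+\eps^2\,\frac{9\kappa_0p_2+2\kappa_1p_1}{10}+O_3 .
\]
The first term on the right is $\eps\big(\frac1{10}+\frac9{100}w^-\big)+O_3$. Since $\eps'=-\eps$, we have $h_1'-h_1=\ell_1'-\ell_1-\eps/10$. Thus
\begin{equation}\label{eq:j1}
j_1'=q_1'-q_1=\tfrac9{100}\,\eps w^-+\eps^2\,\frac{9\kappa_0p_2+2\kappa_1p_1}{10}+O_3 .
\end{equation}

\smallskip\noindent\emph{Class 2.}
As functions of $\sigma$, the quantities $Z_{2\sigma}$, $X_{2\sigma}e^{\eps d\sigma}$ and $X'_{2\sigma}$ are proportional to
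\[
e^{\sigma h_2^-}e^{\sigma\eps d/2},\qquad e^{\sigma h_2}e^{\sigma\eps d/2},\qquad e^{\sigma h_2'}e^{\sigma\eps d/2},
\]
respectively. Suppose first that the explicit factors $\eps^2$ in \eqref{eq:c2} are replaced by zero. Then $e^{\sigma\eps d/2}$ cancels, and $\tanh h_2'$ is exactly a convex combination of $\tanh h_2^-$ and $\tanh h_2$, with weights $\frac34+O_1$ and $\frac14+O_1$. Restoring the factors $\eps^2$ gives
\begin{equation}\label{eq:j2}
j_2'=h_2'-h_2=-\big(\tfrac34+O_1\big)j_2+\eps^2\,\frac{9\kappa_0p_1+2\kappa_2p_2}{12}+O_3 .
\end{equation}
Consequently
\begin{equation}\label{eq:q2}
q_2'-q_2=\tfrac47j_2'+\tfrac37j_2=O_1\,j_2+\eps^2\,\frac{9\kappa_0p_1+2\kappa_2p_2}{21}+O_3 .
\end{equation}

\smallskip\noindent\emph{The fast variables.}
By \eqref{eq:uw}--\eqref{eq:j2},
\[
\xi'=L\xi+\eps f_1(q)+f_2(q;\xi,\eps)+O_3,
\]
where $L$ is a constant matrix, $f_1$ is smooth, and $f_2$ is homogeneous quadratic in $(\xi,\eps)$ with smooth coefficients. The eigenvalues of $L$ are $0$, $-3/4$ and the roots of
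\[
\big(\zeta-\tfrac14\big)\big(\zeta^2-\tfrac34\big)=\tfrac3{40}.
\]
For $|\zeta|\ge1$ the left side has modulus at least $3/16$. So all eigenvalues lie in the open unit disc, and we may choose a norm with $\|L\|<1$.

The functions \eqref{eq:ubar} solve
\[
\tfrac54\bar u+\tfrac3{20}\bar w=-\tfrac1{10}p_1+\tfrac14dp_2,\qquad
\tfrac12\bar u-\tfrac14\bar w=\tfrac14p_1+\tfrac12dp_2 .
\]
By \eqref{eq:uw}, this says that $L\Xi_1+f_1=-\Xi_1$. Define
\[
\Xi_2(q)=(I-L)^{-1}f_2(q;\Xi_1(q),1),\qquad
\eta=\xi-\eps\,\Xi_1(q)-\delta^2\,\Xi_2(q).
\]
If $q\in N$ and $\|\eta\|\le\delta^2$, then $q'=q+O(\delta^2)$ and
\[
\xi'=-\eps\,\Xi_1(q)+\delta^2\,\Xi_2(q)+L\eta+O(\delta^3).
\]
Hence $\|\eta'\|\le\|L\|\,\|\eta\|+c_0\delta^3$ for some constant $c_0$. Fix $c_1>c_0/(1-\|L\|)$ and let
\[
K=\{(x,z)\in S:\ q\in N,\ \|\eta\|\le c_1\delta^3\}.
\]
For small $\delta$ we have $\|\eta'\|<c_1\delta^3$ on $K$, and the first formula in \eqref{eq:slow} holds.

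\smallskip\noindent\emph{The slow variables.}
The Taylor expansion of $q'-q$ in $(\xi,\eps)$ starts with quadratic terms. Substituting $\xi=\eps\Xi_1+\eps^2\Xi_2+O(\delta^3)$ gives
\[
q'-q=\eps^2F_0(q)+\eps^3F(q)+O(\delta^4),
\]
with smooth maps $F_0$ and $F$ that do not depend on $\delta$. To find $F_0$, put $w^-=-\eps\bar w$ and $j_2=0$ in \eqref{eq:j1} and \eqref{eq:q2}. Using \eqref{eq:const}, we obtain
\begin{align*}
F_{0,1}&=\frac{261p_1+360dp_2}{3100}+\frac{9\kappa_0p_2+2\kappa_1p_1}{10}=\rho\,(2p_1+6p_2),\\
F_{0,2}&=\frac{9\kappa_0p_1+2\kappa_2p_2}{21}=\rho\,(-2p_1-p_2).
\end{align*}
This proves \eqref{eq:slow}. It follows that $H(q')=H(q)+\delta^2\rho\,\nabla H\cdot Ap+O(\delta^3)$. Since $\nabla H\cdot Ap$ has a negative maximum on $\{1/2\le H\le1\}$, we get $H(q')<1$ on $K$ for small $\delta$. Thus $\Phi$ maps $K$ into its interior relative to $S$.\qed

\subsection{Proof of Proposition~\ref{prop:rates}}

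Let $\mu$ be an invariant probability measure on $K$. All estimates below are uniform in $\mu$.

First, let $g$ be a smooth function of $q$. Since $s'=-s$, invariance and \eqref{eq:slow} give
\begin{equation}\label{eq:alt}
\int s\,g(q)\,d\mu=\frac12\int s\,\big(g(q)-g(q')\big)\,d\mu=O(\delta^2).
\end{equation}

Second, $\int(q'-q)\,d\mu=0$. By \eqref{eq:alt}, the term $\eps^3F=\delta^3sF$ in \eqref{eq:slow} has integral $O(\delta^5)$. As $A$ is invertible, we obtain
\begin{equation}\label{eq:mean}
\int p\,d\mu=O(\delta^2).
\end{equation}

Third, we claim that for small $\delta$
\begin{equation}\label{eq:Gmu}
\int G\,d\mu>10^{-3}.
\end{equation}
Let $\nu$ be a weak$^*$ limit of the distributions of $q$ under invariant measures, along a sequence $\delta\to0$. For smooth $g$, divide the identity $\int(g(q')-g(q))\,d\mu=0$ by $\delta^2\rho$ and pass to the limit. This gives $\int\nabla g\cdot Ap\,d\nu=0$. Taking $g=H$ on $N$ shows that $\nu$ is supported on $\Gamma$. On $\Gamma$, the function $G-\av G$ is the derivative along the flow of a smooth function. Hence $\int G\,d\nu=\av G$. Since this holds for every such limit $\nu$, Lemma~\ref{lem:planar} implies \eqref{eq:Gmu}.

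We now expand $\psi$ on $K$. For fixed $x$, the expression in \eqref{eq:odds} is odd in $\eps$. Therefore
\[
\psi=-2\eps\big(\lambda\tanh\ell_1+(1-\lambda)\,d\tanh\ell_2\big)+O(\delta^3),
\qquad \lambda=\frac{e^u}{e^u+3}.
\]
By \eqref{eq:slow}, up to errors $O(\delta^2)$,
\[
\lambda=\tfrac14+\tfrac3{16}\eps\bar u,\qquad
\tanh\ell_1=p_1-\tfrac{\eps}{20}(1-p_1^2),\qquad
\tanh\ell_2=p_2-\tfrac{\eps d}{2}(1-p_2^2).
\]
Comparing with \eqref{eq:G}, we find
\[
\psi=-\tfrac12\,s\delta\,(p_1+3dp_2)-2\delta^2G+O(\delta^3).
\]
Now \eqref{eq:alt} and \eqref{eq:mean} give
\[
\int\psi\,d\mu=-2\delta^2\int G\,d\mu+O(\delta^3),\qquad \int s\psi\,d\mu=O(\delta^3).
\]
Consequently
\[
r_\pm(\mu)=\frac12\int(1\pm s)\,\psi\,d\mu=-\delta^2\int G\,d\mu+O(\delta^3).
\]
By \eqref{eq:Gmu}, both rates are negative for small $\delta$.\qed

\subsection{Proof of Proposition~\ref{prop:attr}}

The passage from negative transverse growth rates to attraction is standard; compare \citet{ashwin}. We give the argument in our setting, with $\delta$ fixed.

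There is an integer $T\ge1$ such that, for every orbit in $K$ and both signs,
\begin{equation}\label{eq:unif}
\sum_{0\le t<2T,\ s_t=\pm1}\psi_t\le-1 .
\end{equation}
Otherwise, for one of the signs, there would be arbitrarily long orbit segments on which this sum exceeds $-1$. A weak$^*$ limit of their empirical measures would be an invariant measure on $K$ with a non-negative growth rate. This contradicts Proposition~\ref{prop:rates}.

Near $S$, a state is determined by $(s,q,\xi)$ together with $(Q^-,Q)$. In these coordinates let $U=K\times[0,r]^2$. By \eqref{eq:odds}, in $2T$ generations $Q^-$ and $Q$ are multiplied by the exponentials of the two sums in \eqref{eq:unif}, taken along the actual orbit. For small $r$, continuity shows that the first $2T$ iterates are defined on $U$, that both factors are at most $e^{-1/2}$, and that $\Phi^{2T}$ maps $U$ into its interior.

The compact set $\bigcap_k\Phi^{2Tk}(U)$ therefore lies in $K$. It is invariant under $\Phi^{2T}$, so it lies in $\Lambda$. Hence $\Phi^{2Tk}(U)$ approaches $\Lambda$ uniformly, and by continuity so do the intermediate iterates. Finally, $U$ is a neighborhood of $\Lambda$, because $\Lambda$ lies in the interior of $K$ relative to $S$.\qed

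\subsection{Proof of Theorem~\ref{thm:conv}}

After two generations, and after deleting the absent alleles, we may assume that $x$ and $z$ have positive entries. Put $g_i=\log(x_i'/x_i)$ and $g_i^-=\log(x_i/z_i)$. Since $a_i=x_i(Wy)_i/(x\cdot Wy)\ge x_i/R$ and $2x'=a+b$, we have
\begin{equation}\label{eq:ab}
g_i\ge-\log(2R)>-1,\qquad \frac{b_i}{a_i+b_i}\le1-\frac{e^{-g_i}}{2R}.
\end{equation}

\smallskip\noindent\emph{The increase of $V$.}
Let $\mathrm{KL}$ denote relative entropy. By \eqref{eq:P},
\[
\mathrm{KL}(P\|P')=\log(x'\cdot Cx)-\log(x\cdot Cz)-a\cdot g-b\cdot g^- .
\]
Relative entropy does not increase on passing to marginals. Therefore
\[
V'-V=\mathrm{KL}(P\|P')+(a+b')\cdot g
\ge a\cdot g+\sum_i\Big(b_i\log\frac{b_i}{b_i'}-b_i+b_i'(1+g_i)\Big).
\]
Apply $\log\theta\ge1-1/\theta$ with $\theta=b_i/(b_i'(1+g_i))$. This shows that the $i$-th summand is at least $b_i\log(1+g_i)$. Now add $\sum_i(a_i+b_i)(e^{-g_i}-1)=2\sum_i(x_i-x_i')=0$ and use \eqref{eq:ab}. We obtain
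\begin{equation}\label{eq:incr}
V'-V\ge2\sum_ix_i'\,\phi(g_i),
\end{equation}
where
\[
\phi(g)=e^{-g}-1+g-\Big(1-\frac{e^{-g}}{2R}\Big)\big(g-\log(1+g)\big).
\]
For $g>0$ we have $\phi(g)>e^{-g}-1+\log(1+g)\ge0$. For $g=-\tau$ with $0<\tau\le\log(2R)$, assumption \eqref{eq:R} gives
\[
0\le1-\frac{e^\tau}{2R}\le1-e^{\tau-1}\le1-\tau,\qquad
-\tau-\log(1-\tau)\le\frac{\tau^2}{2(1-\tau)} .
\]
Hence $\phi(-\tau)\ge e^\tau-1-\tau-\tau^2/2>0$. This proves the assertion about $V$.

\smallskip\noindent\emph{Convergence.}
We use the {\L}ojasiewicz inequality in the manner familiar from descent methods \citep{absil}. Below, $t$ is large and the constants $c$, which may change from line to line, do not depend on $t$.

By \eqref{eq:ab}, $z_i/x_i\le2R$ along the orbit. So \eqref{eq:Phi} bounds $x_i'/x_i$ from above, and the $g_i$ stay in a compact subset of $(-1,\infty)$. Put
\[
V_t=V(x_t,x_{t-1}),\qquad D_t=\sum_ix_{t,i}\log^2\frac{x_{t,i}}{x_{t-1,i}} .
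\]
Since $\phi(g)/g^2\to1/(4R)$ as $g\to0$, inequality \eqref{eq:incr} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:D}
D_t\le c\,(V_t-V_{t-1}),\qquad \|x_t-x_{t-1}\|_1\le c\sqrt{D_t}.
\end{equation}
The sequence $V_t$ is bounded. So it increases to a limit $V_\infty$, and $D_t\to0$.

On the unit sphere consider the analytic function $f(\omega)=\log(x\cdot Mx)$, where $x_i=\omega_i^2$. Let $\omega_t=\sqrt{x_t}$. We have $x\cdot Mx=(x\cdot Cz)\sum_jb_je^{g_j^-}$ and $b\le2x'\le cx$. Hence
\begin{equation}\label{eq:fV}
0\le f(\omega_t)-V_t\le\sum_jb_j\big(e^{g_j^-}-1-g_j^-\big)\le cD_t .
\end{equation}
By \eqref{eq:Phi}, the ratio $x_i'/x_i$ differs from $(Mx)_i/(x\cdot Mx)$ by at most $c(|g_i^-|+\|x-z\|_1)$. Therefore
\begin{equation}\label{eq:grad}
\|\nabla f(\omega_t)\|^2=16\sum_ix_{t,i}\Big(\frac{(Mx_t)_i}{x_t\cdot Mx_t}-1\Big)^2\le c\,(D_t+D_{t+1}).
\end{equation}

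The gradient inequality of \citet{loja}, applied on the compact sphere, provides $\alpha\in(1,2)$ such that $|f-V_\infty|^\alpha\le c\|\nabla f\|^2$ wherever $f$ is close enough to $V_\infty$. Put $e_t=V_\infty-V_t$. Combining this inequality with \eqref{eq:D}--\eqref{eq:grad} yields
\[
e_{t+1}^\alpha\le e_t^\alpha\le c\,(D_t+D_{t+1})\le c\,(e_{t-1}-e_{t+1}).
\]
Comparison with a large multiple of $t^{-\beta}$, where $\beta=1/(\alpha-1)>1$, shows that $e_t=O(t^{-\beta})$. By \eqref{eq:D},
\[
\sum_{t=k+1}^{2k}\|x_t-x_{t-1}\|_1\le c\,(k\,e_k)^{1/2}=O\big(k^{(1-\beta)/2}\big).
\]
This is summable over $k=1,2,4,\dots$. So $x_t$ converges to some $x^*$, and $(x^*,x^*)$ is an equilibrium by continuity.

\smallskip\noindent\emph{Saturation.}
Suppose that allele $i$ is initially present and that $(Mx^*)_i>x^*\cdot Mx^*$. By \eqref{eq:Phi}, there is $\theta>1$ such that $x_{t+1,i}\ge\theta\min(x_{t,i},x_{t-1,i})>0$ for all large $t$. Then $x_{t,i}$ is unbounded, a contradiction.\qed

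\section{Applications}

\subsection{Protected polymorphisms}

For the autosomal model \eqref{eq:auto}, a fully polymorphic equilibrium at which mean fitness has a strict local maximum attracts all fully polymorphic states. Theorem~\ref{thm:conv} gives the sex-linked counterpart.

\begin{corollary}
Let $(W,v)$ be admissible and satisfy \eqref{eq:R}. Suppose that $x\cdot Mx$ has a strict local maximum on $\Delta$ at a point $x^*$ with positive entries. Then $x_t\to x^*$ whenever all alleles are initially present.
\end{corollary}

\begin{proof}
The quadratic function $x\cdot Mx$ is strictly concave on $\Delta$. Saturated equilibria are exactly the points that satisfy the first-order conditions for its maximum. So $(x^*,x^*)$ is the only one, and Theorem~\ref{thm:conv} applies.
\end{proof}

\subsection{Sexually antagonistic selection}

Suppose there is no dominance in females, so that $W_{ij}=(f_i+f_j)/2$ with $f_i>0$. No relation between $f_i$ and $v_i$ is assumed. In particular, alleles that benefit one sex may harm the other.

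\begin{corollary}
Suppose that $\max_if_i/\min_if_i<e/2$ and that all alleles are initially present. Then $x_t$ converges to a point $x^*$. Every allele present at $x^*$ maximizes
\[
(f_i+f\cdot x^*)(v_i+v\cdot x^*)
\]
over $i=1,\dots,n$.
\end{corollary}

\begin{proof}
By \eqref{eq:M}, $4(Mx)_i$ differs from $(f_i+f\cdot x)(v_i+v\cdot x)$ by a term that does not depend on $i$. The limit is saturated by Theorem~\ref{thm:conv}.
\end{proof}

\subsection{Weak mutation and parent-of-origin effects}

The proof of Theorem~\ref{thm:cycle}(i) applies to every continuous self-map of $\Delta\times\Delta$ that is close enough to $\Phi$ on $B$. The oscillations therefore persist if one adds sufficiently small mutation rates or a sufficiently small departure from Mendelian segregation. They also persist under a sufficiently weak dependence of viability on parental origin. None of these effects is needed to produce them.

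\end{document}
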